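\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cat}{$\aleph_0$-categorical}

\title{$\aleph_0$-categoricity of semigroups with finitely many $\mathcal{H}$-classes}
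\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gould and Quinn-Gregson reduced the $\aleph_0$-categoricity of an $E$-unitary inverse semigroup with finitely many idempotents to that of a group with distinguished subsets. We obtain such a reduction for every semigroup with finitely many $\gH$-classes, whether or not it is $E$-unitary, inverse or regular. When the Sch\"utzenberger groups are abelian-by-finite we turn the reduction into a classification: the semigroup is \cat\ if and only if its automorphism group has finitely many orbits on pairs, if and only if it is a Boolean power of a finite semigroup relative to an affine congruence. We also answer a question of Gould and Quinn-Gregson on semidirect products $S\rtimes T$. In particular, their criterion is valid for a finite monoid $S$ exactly when the units of $S$ are central.
\end{abstract}

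\maketitle

\section{Introduction}

A countable structure is called \emph{\cat} when every countable model of its first-order theory is isomorphic to it. The property can be read off from the automorphism group. Say that a group acting on a set $X$ is \emph{oligomorphic} if it has finitely many orbits on $X^n$ for every $n\geq 1$. We rely throughout on the theorem of Engeler, Ryll-Nardzewski and Svenonius \cite[Theorem 7.3.1]{Hodges}.

\begin{theorem}\label{RNT}
For a countable structure $A$ the following are equivalent: $A$ is \cat; $\Aut A$ is oligomorphic on $A$; for each $n$, only finitely many subsets of $A^n$ are definable without parameters.
\end{theorem}

Among algebraic structures the best understood cases are those close to abelian groups. Baur \cite{Baur} classified the \cat\ modules over a countable ring. Abelian-by-finite groups were studied by Cherlin and Rosenstein \cite{CR} and by Baur, Cherlin and Macintyre \cite{BCM}, who showed that an \cat\ group is abelian-by-finite precisely when it is $\omega$-stable. By contrast, there are $2^{\aleph_0}$ \cat\ groups that are nilpotent of class $2$ \cite{SW}. A recent survey is included in \cite{MT}.

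The systematic study of \cat\ semigroups was begun by Gould and Quinn-Gregson \cite{GQ}. They proved that the property passes to maximal subgroups and principal factors. In the opposite direction, they proved that an $E$-unitary inverse semigroup with finitely many idempotents is \cat\ if and only if its maximal group image is \cat\ over a certain finite family of subsets \cite[Proposition 6.11]{GQ}. Their argument uses McAlister's description of these semigroups and of their automorphisms. The sequel \cite{Q} treats orthodox completely $0$-simple semigroups, and strong semilattices of semigroups whose connecting morphisms are all injective or all constant. It remarks that arbitrary connecting morphisms appear difficult to handle.

We work with arbitrary semigroups having finitely many $\gH$-classes, or equivalently finitely many left and right ideals. These include all regular semigroups with finitely many idempotents, and so all Clifford semigroups over finite semilattices, with any connecting morphisms. Some finiteness conditions on this class are decided by the Sch\"utzenberger groups taken one at a time, as Ru\v{s}kuc \cite{Ruskuc} showed for finite presentability. This is false for $\aleph_0$-categoricity (Example~\ref{hexagon}), and the homomorphisms linking the groups must be taken into account.

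Section~\ref{sec:first} introduces relative Boolean powers $F[\rho]$ of finite semigroups. In Section~\ref{sec:reduction} we attach to each semigroup $S$ with finitely many $\gH$-classes an explicit group and finitely many of its subgroups, and show that $S$ is \cat\ if and only if the group is \cat\ over those subgroups (Theorem~\ref{reduction}). The criterion of \cite{GQ} follows as a special case.

Our main result is Theorem~\ref{main}, in Section~\ref{sec:class}. If the Sch\"utzenberger groups of $S$ are abelian-by-finite, then $S$ is \cat\ as soon as $\Aut S$ has finitely many orbits on $S^2$, and this happens exactly when $S\cong F[\rho]$ for a finite semigroup $F$ and an affine congruence $\rho$. The exponent $2$ cannot be lowered. The theorem lists all the $\omega$-stable \cat\ semigroups with finitely many $\gH$-classes. It adds to \cite{GQ} even in the $E$-unitary case, since it replaces one categoricity condition by a construction from finite data.

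In Section~\ref{sec:semi} we answer \cite[Open Problem 6.5]{GQ}, which asks whether the hypotheses in a criterion for semidirect products can be weakened. They can, but they cannot be removed. We find the exact condition when the finite factor is a monoid, and also when the acting monoid is a group. We end by examining whether the maximal group image alone, without distinguished subsets, decides the $\aleph_0$-categoricity of a $\mathcal{P}$-semigroup with finite underlying poset.

All semigroups are countable, and finite structures count as \cat\ and $\omega$-stable. Morphisms are written on the right. We follow \cite{Howie} for semigroup notation, and number the results of \cite{GQ} as in the arXiv version.

\section{First examples: relative Boolean powers}\label{sec:first}

Let $\mathcal{A}$ be a family of subsets of a semigroup $S$. Following \cite{GQ}, we write $\Aut(S;\mathcal{A})$ for the group of automorphisms mapping each member of $\mathcal{A}$ onto itself, and we say that $S$ is \emph{\cat\ over $\mathcal{A}$} if this group is oligomorphic on $S$. The following facts are standard.

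\begin{lemma}\label{oligo}
Let a group $\Phi$ act on a set $X$.
\begin{enumerate}
\item If $\Phi$ has finitely many orbits on $X^n$, then so does each subgroup of finite index.
\item If $\Phi$ is oligomorphic, then so is the pointwise stabiliser of any finite subset of $X$.
\item If $\Phi$ is oligomorphic on $X$, then it is oligomorphic on each invariant subset of $X^k$, and on the quotient of such a subset by an invariant equivalence.
\item If $X$ is the disjoint union of non-empty invariant sets $X_1,\dots,X_k$, then $\Phi$ is oligomorphic on $X$ if and only if it is oligomorphic on $X_1\times\dots\times X_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit of $\Phi$ splits into at most $m$ orbits of a subgroup of index $m$, which gives (1). The orbits on $X^n$ of the stabiliser of a $k$-tuple inject into the orbits of $\Phi$ on $X^{n+k}$, which gives (2). Part (3) is clear and yields one direction of (4). For the other, $X^n$ is a finite union of sets $X_{i_1}\times\dots\times X_{i_n}$, each an equivariant image of $(X_1\times\dots\times X_k)^n$.
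\end{proof}

Let $K=\{0,1\}^{\mathbb{N}}$ be the Cantor space. For a finite discrete set $X$, let $\cC(X)$ be the countable set of continuous maps $K\to X$. Operations on $X$ are extended to $\cC(X)$ pointwise. This is the usual Boolean power of $X$ by the countable atomless Boolean algebra.

\begin{definition}
Let $\rho$ be a congruence on a finite semigroup $F$. The \emph{Boolean power of $F$ relative to $\rho$} is the subsemigroup
\[
F[\rho]=\bigcup_{C\in F/\rho}\cC(C)
\]
of $\cC(F)$, consisting of the maps whose image lies in a single $\rho$-class.
\end{definition}

The constant maps form a copy of $F$ in $F[\rho]$, and evaluation at a point of $K$ is a retraction onto it. The usual argument for Boolean powers applies to $F[\rho]$.

\begin{lemma}\label{power}
For finite $X$, the homeomorphism group of $K$ is oligomorphic on $\cC(X)$. Hence every $F[\rho]$ is \cat.
\end{lemma}

\begin{proof}
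An $n$-tuple from $\cC(X)$ is a continuous map $K\to X^n$. All non-empty clopen subsets of $K$ are homeomorphic, so two such maps with the same image lie in the same orbit. Homeomorphisms of $K$ act on $F[\rho]$ by automorphisms.
\end{proof}

For a module $N$, let $N^{(\omega)}$ be the direct sum of countably infinitely many copies of $N$.

\begin{lemma}\label{sum}
If $N$ is a finite module over any ring, then $\cC(N)$ and its quotient by the constant maps are both isomorphic to $N^{(\omega)}$.
\end{lemma}

\begin{proof}
Let $\cC_n$ consist of the maps depending only on the first $n$ coordinates. Then $\cC_0$ is the module of constants and $\cC(N)=\bigcup_n\cC_n$. The members of $\cC_{n+1}$ which vanish whenever coordinate $n+1$ is $0$ form a complement to $\cC_n$ in $\cC_{n+1}$, isomorphic to $N^{2^n}$.
\end{proof}

\section{Reduction to groups}\label{sec:reduction}

We coordinatise a semigroup by the classes of a congruence contained in $\gH$. The idea belongs to the theory of $\gH$-coextensions of Leech \cite{Leech} and Grillet \cite{Grillet}. We prove the little that we need.

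\begin{lemma}\label{mu}
If $S$ has finitely many $\gH$-classes, then the largest congruence $\mu$ contained in $\gH$ has finitely many classes. It is preserved by automorphisms.
\end{lemma}

\begin{proof}
Put $a\,\mu\,b$ if $ay\,\gR\,by$ and $ya\,\gL\,yb$ for all $y\in S^1$. Since $\gR$ is a left congruence and $\gL$ a right congruence, $\mu$ is a congruence. It lies in $\gH$, contains every congruence lying in $\gH$, and is preserved by automorphisms. If $y\,\gH\,y'$ then $ay\,\gR\,ay'$ and $ya\,\gL\,y'a$. So the $\mu$-class of $a$ is determined by the $\gH$-classes of $ay$ and $ya$, where $y$ runs through $1$ and a transversal of the $\gH$-classes.
\end{proof}

Suppose that $x,y,z$ lie in one $\gH$-class. Choose $u,v\in S^1$ with $x=uy$ and $z=yv$, and put
\[
[x,y,z]=uyv=xv=uz .
\]
The last two expressions show that this depends on neither $u$ nor $v$. Every automorphism of $S$ respects this partial operation.

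\begin{lemma}\label{heap}
Let $H$ be an $\gH$-class of $S$, let $a\in H$, and let $\tau\subseteq\gH$ be a congruence.
\begin{enumerate}
\item Under $x\circ y=[x,a,y]$ the set $H$ is a group with identity $a$, in which $[x,y,z]=x\circ y^{-1}\circ z$.
\item The class $a\tau$ is a subgroup of $(H,\circ)$, and the $\tau$-classes in $H$ are its right cosets.
\item If $x\,\tau\,y\,\tau\,z$ and $s\in S$, then $[x,y,z]s=[xs,ys,zs]$ and $s[x,y,z]=[sx,sy,sz]$.
\item If $x\,\tau\,x'$ and $y\,\tau\,y'$, then $xy=[xy',x'y',x'y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x=ua$ and $y=av$ lie in $H$. Then $x\circ y=xv\,\gL\,av=y$ and $x\circ y=uy\,\gR\,ua=x$, so $x\circ y\in H$. If $z=aw\in H$, then both bracketings of $x\circ y\circ z$ equal $uyw$. Clearly $a$ is an identity. Write $a=u'x=xw'$ and put $x'=u'a$. Then $x'\,\gR\,u'x=a$ and $ux'=uu'xw'=uaw'=a$, so $x'\in H$. Also $x'\circ x=u'x=a$, so $H$ is a group. Finally, if $y^{-1}\circ z=av'$ then $z=yv'$, whence $[x,y,z]=xv'=x\circ y^{-1}\circ z$.

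(2) The map $x\mapsto x\circ y$ is right multiplication by an element of $S^1$, so it preserves $\tau$. An equivalence on a group which is invariant under right multiplication is the partition into right cosets of the class of the identity.

(3) If $x=uy$, then both $[x,y,z]s$ and $[xs,ys,zs]$ equal $uzs$. The other identity is dual.

(4) If $x=ux'$, then $xy'=u(x'y')$, so the right-hand side is $u(x'y)=xy$.
\end{proof}

The right regular representation of $(H,\circ)$ consists of the permutations of $H$ induced by right multiplications in $S^1$. Thus $(H,\circ)$ is a copy of the \emph{Sch\"utzenberger group} of $H$. When $a$ is idempotent, $\circ$ is the product of $S$. In a regular semigroup every Sch\"utzenberger group is isomorphic to a maximal subgroup \cite[\S2.4]{CP}.

Now let $S$ have finitely many $\gH$-classes. Call a congruence $\tau$ on $S$ \emph{admissible} if it lies in $\gH$, has finitely many classes and is preserved by automorphisms. By Lemma~\ref{mu}, $\mu$ is admissible. Fix an admissible $\tau$ and put $Q=S/\tau$. Choose a base point $a_q$ in each class $q\in Q$, and let $G_q$ be the group on the set $q$ with product $x\circ y=[x,a_q,y]$. Then $S$ is the disjoint union of the $G_q$. Put $c_{q,r}=a_qa_r\in G_{qr}$, and define maps $G_q\to G_p$ by
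\[
(ua_q)\alpha_{q,p}=ua_p\quad(p\in qQ),\qquad\qquad (a_qv)\beta_{q,p}=a_pv\quad(p\in Qq),
\]
where $u,v\in S^1$ are such that $ua_q,a_qv\in q$.

\begin{lemma}\label{coords}
The maps $\alpha_{q,p}$ and $\beta_{q,p}$ are well-defined group homomorphisms, and
\begin{equation}\label{product}
xy=(x\alpha_{q,qr})\circ c_{q,r}\circ(y\beta_{r,qr})\qquad(x\in G_q,\ y\in G_r).
\end{equation}
\end{lemma}

\begin{proof}
Let $p=qr$ and $c=c_{q,r}$. If $x=ua_q$ then $xa_r=uc$, so
\[
ua_p=[xa_r,c,a_p]=(xa_r)\circ c^{-1}.
\]
This lies in $G_p$ and does not depend on $u$. By Lemma~\ref{heap}(3), $(x\circ x')a_r=(xa_r)\circ c^{-1}\circ(x'a_r)$, so $\alpha_{q,p}$ is a homomorphism. Dually, $\beta_{r,p}$ is the homomorphism $y\mapsto c^{-1}\circ(a_qy)$. By Lemma~\ref{heap}(4) we have $xy=(xa_r)\circ c^{-1}\circ(a_qy)$, which is \eqref{product}.
\end{proof}

Notice that $\alpha_{q,q}$ and $\beta_{q,q}$ are identity maps whenever they are defined. Put
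\[
\Gamma=\prod_{q\in Q}G_q .
\]
Let $\mathcal{B}$ be the finite family of subgroups of $\Gamma$ consisting of the direct factors $G_q$ and the subgroups
\[
\{\gamma\in\Gamma:\gamma_q\alpha_{q,p}=\gamma_p\}\quad(p\in qQ),\qquad
\{\gamma\in\Gamma:\gamma_q\beta_{q,p}=\gamma_p\}\quad(p\in Qq).
\]

\begin{theorem}\label{reduction}
A semigroup $S$ with finitely many $\gH$-classes is \cat\ if and only if the group $\Gamma$ is \cat\ over $\mathcal{B}$.
\end{theorem}

\begin{proof}
An automorphism of $\Gamma$ preserving the direct factors is a family $\theta=(\theta_q)$ with $\theta_q\in\Aut G_q$. It lies in $\Phi=\Aut(\Gamma;\mathcal{B})$ exactly when
\begin{equation}\label{commute}
\alpha_{q,p}\theta_p=\theta_q\alpha_{q,p}\quad\text{and}\quad\beta_{q,p}\theta_p=\theta_q\beta_{q,p}
\end{equation}
wherever these maps are defined. (For $p=q$ the conditions are vacuous and the corresponding subgroups equal $\Gamma$.) So $\Phi$ also acts on the set $S=\bigcup_qG_q$. By Lemma~\ref{oligo}(4), it is oligomorphic on $\Gamma$ if and only if it is oligomorphic on $S$.

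Suppose that $S$ is \cat. The automorphisms of $S$ fixing every $a_q$ form an oligomorphic group. Each of them maps every class $q$ onto itself and restricts to an automorphism of $G_q$. These restrictions satisfy \eqref{commute}, by the definition of $\alpha_{q,p}$ and $\beta_{q,p}$. Hence $\Phi$ is oligomorphic.

Conversely, suppose that $\Phi$ is oligomorphic on $S$. Then so is its subgroup fixing the finitely many elements $c_{q,r}$. By \eqref{product} and \eqref{commute}, this subgroup consists of automorphisms of the semigroup $S$.
\end{proof}

We now specialise to the case considered in \cite{GQ}. By \cite[Lemma 6.10]{GQ}, the equivalence of (1) and (3) below is \cite[Proposition 6.11]{GQ}. Condition (2) uses only one subgroup for each idempotent.

\begin{corollary}\label{eunitary}
Let $S$ be an $E$-unitary inverse semigroup with finitely many idempotents, and let $G$ be its maximal group image. The following are equivalent:
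\begin{enumerate}
\item $S$ is \cat;
\item $G$ is \cat\ over the images of the maximal subgroups of $S$;
\item $G$ is \cat\ over the images of the $\mu$-classes of $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\tau=\mu$, and write $x\mapsto\bar x$ for the natural map $S\to G$. It is injective on each $\gR$-class, as $S$ is $E$-unitary. If (1) holds, then the automorphisms of $S$ fixing all idempotents and all $a_q$ induce an oligomorphic group of automorphisms of $G$. This gives (2) and (3).

For $e\in E(S)$ let $J_e$ be the image of $e\mu$ in $G$. We claim that $J_e=\bigcap_{f\leq e}\overline{H_f}$. If $x\,\mu\,e$ and $f\leq e$, then $fx\,\mu\,f$, so $\bar x=\overline{fx}\in\overline{H_f}$. Conversely, let $x\in H_e$ have its image in the intersection. For $f\leq e$, the element $fx$ is $\gR$-related to $f$ and has the same image as an element of $H_f$. Hence $fx\in H_f$, and $x^{-1}fx=f$. For every idempotent $h$ we then have $x^{-1}hx=x^{-1}(he)x=ehe$. By the standard description of $\mu$ \cite[\S5.3]{Howie}, this says that $x\,\mu\,e$. The claim follows, and so each of (2) and (3) implies that $G$ is \cat\ over the subgroups $J_e$.

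Let $q\in Q$ and $e=a_qa_q^{-1}$. Then $q=(e\mu)a_q$, and $x\mapsto\bar x\,\bar a_q^{-1}$ is an isomorphism $G_q\to J_e$. Under these isomorphisms $\alpha_{q,p}$ becomes an inclusion, and $\beta_{q,p}$ becomes $g\mapsto dgd^{-1}$ with $d=\bar a_p\bar a_q^{-1}$. So the automorphisms of $G$ which preserve every $J_e$ and fix every $\bar a_q$ induce members of $\Aut(\Gamma;\mathcal{B})$. By Lemma~\ref{oligo} they act oligomorphically on $\Gamma\subseteq G^{|Q|}$, and Theorem~\ref{reduction} gives (1).
\end{proof}

\begin{remark}
Every group with finitely many distinguished subgroups occurs in (2). Given $H_1,\dots,H_k\leq G$, let $Y=\{0,e_1,\dots,e_k\}$ be the semilattice with $e_ie_j=0$ for $i\neq j$, and take the subsemigroup $(\{0\}\times G)\cup\bigcup_i(\{e_i\}\times H_i)$ of $Y\times G$.
\end{remark}

\section{Classifying $\aleph_0$-categorical semigroups: the abelian-by-finite case}\label{sec:class}

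The following congruences are the ones that appear in our classification.

\begin{definition}
A congruence $\rho$ on a semigroup $F$ is \emph{affine} if, for each $\rho$-class $C$ with more than one element, there are $\rho$-classes $U$ and $V$ which are abelian subgroups of $F$ and satisfy $Ux=C=xV$ for all $x\in C$.
\end{definition}

\begin{remark}\label{regaffine}
If $F$ is regular, then $\rho$ is affine if and only if $\rho\subseteq\gH$ and the group $e\rho$ is abelian for every idempotent $e$. Indeed, an affine congruence clearly lies in $\gH$, and $(ue)(u'e)=uu'e$ shows that a class $e\rho=Ue$ is abelian. Conversely, let $x'$ be an inverse of $x$. Each $y\in x\rho$ equals $(yx')x$, so $x\rho=Ux$ for the group $U=(xx')\rho$. Then also $Uy=x\rho$ for all $y\in x\rho$, and $V$ is found dually.
\end{remark}

A structure is \emph{$\omega$-stable} if there are only countably many complete types over any countable subset of a model of its theory. This property passes to structures interpretable with finitely many parameters. A subgroup of $M^n$, for an $R$-module $M$, is \emph{pp-definable} if it is a coordinate projection of the solution set of a finite system of homogeneous $R$-linear equations. We use the following known results.

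\begin{theorem}\label{known}
Let $M$ be a countable module over a countable ring.
\begin{enumerate}
\item \emph{(Baur, Monk; see \cite[\S1]{Ziegler})} Each subset of $M^n$ definable without parameters is a Boolean combination of pp-definable subgroups.
\item \emph{(See \cite[\S2]{Ziegler})} If $M$ has no infinite descending chain of pp-definable subgroups, then it is $\omega$-stable.
\item \emph{(Baur \cite{Baur})} If $M$ is \cat, then it is a direct sum of copies of finitely many finite modules.
\end{enumerate}
Further, every $\omega$-stable \cat\ group is abelian-by-finite \emph{\cite{BCM}}.
\end{theorem}

We shall view a module as a module over its endomorphism ring, a familiar device in the model theory of modules. Call a module over a ring $D$ \emph{thin} if it has finite length and $\End_DX$ is finite for each composition factor $X$. Finite modules are thin, and thinness is preserved by quotients and extensions.

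\begin{lemma}\label{thin}
\begin{enumerate}
\item If $L\oplus L$ has finitely many submodules, then $L$ is thin.
\item A thin module has finitely many submodules.
\item Let $M$ be a countable module over a countable ring $R$. If $M$ is thin over $D=\End_RM$, then the $R$-module $M$ is $\omega$-stable and is isomorphic to $M_0\oplus N^{(\omega)}$ for some finite $R$-modules $M_0$ and $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Certainly $L$ has finite length. If $X$ is a composition factor, then $X\oplus X$ is a subquotient of $L\oplus L$, so it has finitely many submodules. These include the graphs of all the endomorphisms of $X$.

(2) Let $L$ be thin and let $X$ be a composition factor. By Schur's lemma and the left exactness of $\Hom(X,-)$, the set $\Hom(X,L)$ is finite. Hence $L$ has finitely many simple submodules. Every non-zero submodule contains one of them, so the claim follows by induction on length.

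(3) The pp-definable subgroups of $M^n$ are $D$-submodules of the thin module $M^n$, so there are finitely many. By Theorems~\ref{RNT} and \ref{known}, $M$ is \cat\ and $\omega$-stable, and is a direct sum of copies of finitely many finite modules. Let $N$ be the sum of one copy of each module occurring infinitely often, and let $M_0$ be the sum of all summands of the other types.
\end{proof}

Two more lemmas allow us to apply this to $\Gamma$.

\begin{lemma}\label{abeliancong}
Suppose that $S$ has finitely many $\gH$-classes and abelian-by-finite Sch\"utzenberger groups. Then $S$ has an admissible congruence $\tau$ for which every $G_q$ is abelian.
\end{lemma}

\begin{proof}
Let $G$ be a group with an abelian subgroup $A$ of finite index. Let $\Delta$ be the subgroup of elements with finitely many conjugates, and let $G^*$ be the centre of $\Delta$. We have $A\leq\Delta$, so $\Delta$ is generated by $A$ and finitely many elements $g_i$. The intersection of $A$ with the centralisers of the $g_i$ has finite index in $G$ and lies in $G^*$. Thus $G^*$ is an abelian normal subgroup of finite index, and its definition is respected by isomorphisms.

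Partition each $\gH$-class $H$ into the cosets of $(H,\circ)^*$. This partition does not depend on the base point $a$. For if $b$ is another, then $x\mapsto x\circ b$ is an isomorphism from the group based at $a$ to the group based at $b$. It therefore carries the first partition to the second, while it merely permutes the blocks of the first. We obtain an equivalence $\varepsilon\subseteq\gH$ on $S$ which has finitely many classes and is preserved by automorphisms.

Put $x\,\tau\,y$ if $sxt\,\varepsilon\,syt$ for all $s,t\in S^1$. This is a congruence preserved by automorphisms. It lies in $\varepsilon$, so its classes are abelian groups and $\tau\subseteq\mu$. It remains to count its classes.

Let $x\,\mu\,y$ and $s\,\mu\,s'$. Lemma~\ref{heap}(4) gives $sx=[sy,s'y,s'x]$, that is,
\[
(sy)^{-1}\circ(sx)=(s'y)^{-1}\circ(s'x)
\]
in the $\gH$-class containing these four elements. Hence $sx\,\varepsilon\,sy$ if and only if $s'x\,\varepsilon\,s'y$. The dual statement also holds. So, for $\mu$-related $x$ and $y$, the condition defining $\tau$ need only be tested with $s$ and $t$ running through $1$ and a transversal of the $\mu$-classes. Thus $\tau$ is an intersection of finitely many equivalences, each with finitely many classes.
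\end{proof}

Fix such a $\tau$, and write the groups $G_q$ additively. Let $p\in Q$ be idempotent and $x\in p$. Then $x\,\gH\,x^2$, so $H_x$ is a subgroup by Green's theorem, and its identity $[x,x^2,x]$ lies in $p$. Hence $p$ contains exactly one idempotent of $S$, and we take this to be $a_p$.

\begin{lemma}\label{cover}
If $G_q$ is non-trivial, then there is an idempotent $p\in Q$ such that $pq=q$, $a_pa_q=a_q$, and $G_p\alpha_{p,q}$ has finite index in $G_q$.
\end{lemma}

\begin{proof}
The set $W=\{r\in Q:rq=q\}$ is closed under products. It is non-empty, since an element of $q\setminus\{a_q\}$ has the form $ua_q$ with $u\in S$. Let $p$ be an idempotent in the minimal ideal of the finite semigroup $W$, so that $pWp$ is a group with identity $p$. Put $e=a_p$. For $x\in q$ we have $ex\in q$, so $x\in exS^1$ and therefore $ex=x$.

Let $x=ua_q\in q$, with $u\in S^1$. Then $x=wa_q$ for $w=eue$, and the class $r$ of $w$ lies in $pWp$. In particular $p\in rQ$, and it is immediate from the definitions that $\alpha_{r,q}=\alpha_{r,p}\alpha_{p,q}$. By \eqref{product},
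\[
x=w\alpha_{r,q}+c_{r,q}\in G_p\alpha_{p,q}+c_{r,q}.
\]
So finitely many cosets of $G_p\alpha_{p,q}$ cover $G_q$.
\end{proof}

We can now prove our main result. When $S$ is a group, the equivalence of (1) and (4) is due to Baur, Cherlin and Macintyre \cite{BCM}. The strategy of passing to a module also comes from the group case \cite{CR,BCM}.

\begin{theorem}\label{main}
The following are equivalent for a semigroup $S$ with finitely many $\gH$-classes:
\begin{enumerate}
\item $S$ is \cat\ and its Sch\"utzenberger groups are abelian-by-finite;
\item $\Aut S$ has finitely many orbits on $S\times S$, and the Sch\"utzenberger groups of $S$ are abelian-by-finite;
\item $S\cong F[\rho]$ for some finite semigroup $F$ and affine congruence $\rho$ on $F$;
\item $S$ is \cat\ and $\omega$-stable.
\end{enumerate}
Moreover, every semigroup $F[\rho]$ as in \emph{(3)} has finitely many $\gH$-classes.
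\end{theorem}

\begin{proof}
Theorem~\ref{RNT} gives (1)$\Rightarrow$(2). Each group $(H,\circ)$ is definable in $S$ from its base point. So under (4) it is \cat\ and $\omega$-stable, and hence abelian-by-finite. This gives (4)$\Rightarrow$(1).

Next let $S=F[\rho]$ with $F$ finite and $\rho$ affine. Then $S$ is \cat\ by Lemma~\ref{power}, and the sets $\cC(C)$, for $C\in F/\rho$, are the classes of a congruence on $S$. Suppose that $|C|>1$, let $U$ be as in the definition of an affine congruence, and let $f,g\in\cC(C)$. Choosing a suitable element of $U$ for each pair of values of $f$ and $g$, we find $u\in\cC(U)\subseteq S$ with $f=ug$. Together with the dual, this shows that the congruence lies in $\gH$. So $S$ has finitely many $\gH$-classes. With $g$ as base point, $(ug)\circ(u'g)=uu'g$ for $u,u'\in\cC(U)$, so $\cC(C)$ is an abelian group. By Lemma~\ref{heap}(2), the Sch\"utzenberger groups are abelian-by-finite. This proves (3)$\Rightarrow$(1) and the final assertion.

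It remains to deduce (3) and (4) from (2). Take $\tau$ from Lemma~\ref{abeliancong}, with base points as above. Let $\pi_q$ be the projection of the abelian group $\Gamma=\bigoplus_qG_q$ onto $G_q$. Let $R$ be the ring of additive endomorphisms of $\Gamma$ generated by all the maps $\pi_q$, $\pi_q\alpha_{q,p}$ and $\pi_q\beta_{q,p}$. It is countable, and $\Gamma$ is an $R$-module. Put $D=\End_R\Gamma$. Each $G_q$ is a $D$-submodule of $\Gamma$, and the maps $\alpha_{q,p}$ are $D$-homomorphisms.

\medskip
\emph{Step 1: $\Gamma$ is thin over $D$.} Let $\Psi$ be the group of automorphisms of $S$ acting trivially on $Q$. It has finite index in $\Aut S$, so it has finitely many orbits on $S\times S$. Given $\phi\in\Psi$, define
\[
x\theta_q=x\phi-a_q\phi\qquad(x\in G_q).
\]
Since $\phi$ respects the operation $[x,y,z]=x-y+z$, we have $\theta_q\in\Aut G_q$. Let $p=qr$ and $x\in G_q$. By \eqref{product}, $x\alpha_{q,p}=xa_r-a_qa_r$. Using \eqref{product} again,
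\[
x\alpha_{q,p}\theta_p=(x\phi)(a_r\phi)-(a_q\phi)(a_r\phi)=(x\phi-a_q\phi)\alpha_{q,p}=x\theta_q\alpha_{q,p}.
\]
The dual calculation applies to the maps $\beta_{q,p}$. Hence $(\theta_q)$ is an automorphism of the $R$-module $\Gamma$.

If $p$ is idempotent, then $\phi$ fixes the unique idempotent $a_p$ in $p$, so $\theta_p$ is the restriction of $\phi$. Thus $\Aut_R\Gamma$ has finitely many orbits on $G_p\oplus G_p$. Every $D$-submodule of $G_p\oplus G_p$ is a union of these orbits, so $G_p$ is thin by Lemma~\ref{thin}(1). By Lemma~\ref{cover}, each non-trivial $G_q$ has a $D$-submodule of finite index which is an image of such a $G_p$. So every $G_q$ is thin, and hence so is $\Gamma$.

By Lemma~\ref{thin}(3), the $R$-module $\Gamma$ is $\omega$-stable. If $S$ is infinite, then \eqref{product} interprets it in this module with finitely many parameters. Hence $S$ is $\omega$-stable, and (4) will follow from (3).

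\medskip
\emph{Step 2: construction of $F$ and $\rho$.} By Lemma~\ref{thin}(3), $\Gamma=M_0\oplus N^{(\omega)}$ with $M_0$ and $N$ finite. After moving finitely many copies of $N$ into $M_0$, we may assume that $M_0$ contains every $c_{q,r}$. By Lemma~\ref{sum} we may write $\Gamma=M_0\oplus\cC(N)$, so that
\[
G_q=M_0\pi_q\oplus\cC(N\pi_q).
\]
Denote the elements of $G_q$ accordingly by $(q;m,f)$. Then \eqref{product} becomes
\begin{equation}\label{split}
(q;m,f)(r;m',f')=(qr;\ m\alpha+c_{q,r}+m'\beta,\ f\alpha+f'\beta),
\end{equation}
where $\alpha=\alpha_{q,qr}$ and $\beta=\beta_{r,qr}$ act pointwise on $f$ and $f'$.

The elements with $f$ constant form a finite subsemigroup $F$ of $S$. By \eqref{split}, agreement in the first two coordinates is a congruence $\rho$ on $F$. Send $(q;m,f)$ to the map $k\mapsto(q;m,f(k))$ from $K$ to $F$. This is a bijection $S\to F[\rho]$, and it is a homomorphism by \eqref{split}.

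\medskip
\emph{Step 3: $\rho$ is affine.} Let $C=\{(q;m,n):n\in N\pi_q\}$ be a $\rho$-class with $N\pi_q\neq0$, and take $p$ from Lemma~\ref{cover}. The cokernel of $\alpha_{p,q}$ is finite and has $\cC(N\pi_q/N\pi_p\alpha_{p,q})$ as a direct summand. Hence $N\pi_p\alpha_{p,q}=N\pi_q$.

Let $U$ be the $\rho$-class $\{(p;0,n'):n'\in N\pi_p\}$. The elements $c_{p,p}=a_p$ and $c_{p,q}=a_q$ are the zeros of their groups, and $\alpha_{p,p}$, $\beta_{p,p}$ and $\beta_{q,q}$ are identity maps. So $U$ is a subgroup of $F$ isomorphic to $N\pi_p$, and
\[
(p;0,n')(q;m,n)=(q;m,\,n'\alpha_{p,q}+n).
\]
Thus $Ux=C$ for all $x\in C$. The dual of Lemma~\ref{cover} supplies $V$ in the same way.
\end{proof}

In particular, up to isomorphism there are only countably many $\omega$-stable \cat\ semigroups with finitely many $\gH$-classes. By \cite{SW}, no description by finite data is possible once nilpotent groups of class $2$ are allowed. For regular semigroups the theorem takes the following form.

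\begin{corollary}\label{regular}
Up to isomorphism, the \cat\ regular semigroups with finitely many idempotents and abelian-by-finite maximal subgroups are exactly the semigroups $F[\rho]$, where $F$ is a finite regular semigroup and $\rho\subseteq\gH$ is a congruence with $e\rho$ abelian for all $e\in E(F)$. The same holds with `regular' replaced throughout by `inverse', or by `$E$-unitary inverse'.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Remark~\ref{regaffine}, it is enough to show that, for affine $\rho$, each of the three properties holds in $F[\rho]$ if and only if it holds in $F$. They all pass to the retract $F$. Conversely, each $\gH$-class of $F[\rho]$ contains a constant map, so $F[\rho]$ is regular if $F$ is. As $\rho\subseteq\gH$, the idempotents of $F[\rho]$ are constant, so they commute if those of $F$ do. The $E$-unitary condition can be checked pointwise.
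\end{proof}

Pairs cannot be replaced by single elements in Theorem~\ref{main}(2), even for commutative inverse semigroups.

\begin{example}\label{hexagon}
Let $Y$ be the semilattice of proper subsets of $\{1,2,3\}$ under intersection. Place the trivial group at $\emptyset$, and the additive group of the rational function field $\mathbb{F}_2(t)$ at each of the other six points. Let the connecting morphism from $\{1,2\}$ to $\{1\}$ be multiplication by $t$, and let the other five morphisms from pairs to singletons be identity maps. This defines a commutative Clifford semigroup $S$ with seven idempotents.

Multiplication by any non-zero scalar is an automorphism of $S$, so $\Aut S$ has at most $13$ orbits on $S$. The maximal subgroups are vector spaces over $\mathbb{F}_2$, and so are \cat. However, an automorphism fixing the idempotents acts on all six copies of $\mathbb{F}_2(t)$ by one and the same map, which commutes with multiplication by $t$. So the pairs $(1,t^i)$, for $i\geq0$, taken in any one copy, lie in distinct orbits of this subgroup of finite index. Hence $S$ is not \cat.
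\end{example}

\section{Building $\aleph_0$-categorical semigroups: semidirect products and $\mathcal{P}$-semigroups}\label{sec:semi}

Let $S$ be a finite semigroup, and let a monoid $T$ act on the left of $S$ by endomorphisms, with $1$ acting as the identity map. The product in $S\rtimes T$ is $(s,t)(s',t')=(s(t\cdot s'),tt')$. As in \cite{GQ}, put
\[
t\,\kappa\,t'\iff s(t\cdot s')=s(t'\cdot s')\text{ for all }s,s'\in S .
\]
If $T$ is \cat\ over $T/\kappa$, then $S\rtimes T$ is \cat\ \cite[Proposition 6.4]{GQ}. The converse is proved there when $S$ is a semilattice, and when $S$ is a monoid with trivial group of units whose identity is fixed by $T$. Open Problem 6.5 of \cite{GQ} asks whether these conditions on $S$ can be relaxed.

We first construct the groups that mark the limits of the converse. It has long been known that subgroups of \cat\ groups can behave badly (see the discussion in \cite[Section 3]{GQ}). Recovering supports from the group structure, as we do below, is a standard technique for Boolean powers; compare \cite{Apps} and \cite[Lemma 3.1]{MT}.

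\begin{lemma}\label{wild}
For each $n\geq2$ there are an \cat\ metabelian group $T$ and a homomorphism $\chi:T\to\Z_n$ with the following property. If $0\in I\subseteq\Z_n\setminus\{1\}$, then $T$ is not \cat\ over $\{I\chi^{-1}\}$.
\end{lemma}

\begin{proof}
Take a prime $\ell\equiv1\pmod n$, and let $\Z_n$ act faithfully on $\Z_\ell$ by multiplication. The group $T=\cC(\Z_\ell\rtimes\Z_n)$ is metabelian, and is \cat\ by Lemma~\ref{power}. For $g\in T$, let $\bar g$ be its image in $\cC(\Z_n)$, and let $\supp g$ be the clopen set on which $\bar g$ is non-zero.

The subgroup $V=\cC(\Z_\ell)=\{g\in T:g^\ell=1\}$ is characteristic. A non-zero element of $\Z_n$ fixes no non-zero element of $\Z_\ell$. So the commutators $v^{-1}g^{-1}vg$, for $v\in V$, are exactly the members of $V$ which vanish outside $\supp g$. It follows that the relations $\supp g\subseteq\supp h$ and $\supp g\cap\supp h=\emptyset$ are preserved by $\Aut T$.

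Choose distinct points $k_\infty,k_1,k_2,\dots$ of $K$ with $k_i\to k_\infty$, and define a homomorphism by
\[
g\chi=\sum_{i\geq1}\big(\bar g(k_i)-\bar g(k_\infty)\big).
\]
By continuity, only finitely many terms are non-zero. Let $d(g)$ be the supremum of those $m$ for which there are $h_1,\dots,h_m\notin I\chi^{-1}$ with pairwise disjoint supports inside $\supp g$. Then $d$ is constant on the orbits of $\Aut(T;\{I\chi^{-1}\})$.

Given $m$, choose $g_m$ whose support contains $k_1,\dots,k_m$ and none of the other chosen points. If $\supp h\subseteq\supp g_m$ and $h\chi\neq0$, then $\supp h$ contains one of $k_1,\dots,k_m$. Since $0\in I$, this gives $d(g_m)\leq m$. Now split $\supp g_m$ into $m$ clopen sets, each containing one of these points, and let $\bar h_i$ be the indicator function of the $i$th set. Then $h_i\chi=1\notin I$, so $d(g_m)=m$. Thus the $g_m$ lie in distinct orbits.
\end{proof}

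\begin{definition}
For a finite semigroup $S$, let $\Lambda(S)$ be the set of bijective right translations of $S$, that is, the permutations $\lambda$ with $(ab)\lambda=a(b\lambda)$ for all $a,b\in S$. Call $\lambda\in\Lambda(S)$ \emph{normal} if there is $\delta\in\Aut S$ with $(ab)\lambda=(a\lambda)(b\delta)$ for all $a,b$. Call it \emph{central} if $(ab)\lambda=(a\lambda)b$ for all $a,b$.
\end{definition}

\begin{theorem}\label{semidirect}
Let $S$ be a finite semigroup.
\begin{enumerate}
\item If $S\rtimes T$ is \cat, then so is $T$.
\item Suppose that every member of $\Lambda(S)$ is central, or that $T$ is a group and every normal member of $\Lambda(S)$ is central. Then $S\rtimes T$ is \cat\ if and only if $T$ is \cat\ over $T/\kappa$.
\item If some normal member of $\Lambda(S)$ is not central, then there is a metabelian group $T$ acting on $S$ such that $S\rtimes T$ is \cat\ but $T$ is not \cat\ over $T/\kappa$.
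\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $M=S\rtimes T$ and $S_1=S\times\{1\}$. The group $\Psi$ of automorphisms of $M$ fixing $S_1$ pointwise is oligomorphic. Fix $b\in S$. We claim that $x,y\in M$ have the same second coordinate if and only if
\[
x(b,1),\ y(b,1)\in S_1z\quad\text{for some }z\in M .
\]
The condition is sufficient, since multiplication by elements of $S_1$ does not change second coordinates. It is necessary, since $(s,t)(b,1)=(s,1)(t\cdot b,t)$ for every $s\in S$.

Hence each $\psi\in\Psi$ preserves the kernel of the projection $M\to T$. It therefore has the form
\[
(s,t)\psi=(s\lambda_t,t\phi),
\]
where $\phi\in\Aut T$ and each $\lambda_t$ is a permutation of $S$. By Lemma~\ref{oligo}(3), the automorphisms $\phi$ so obtained form an oligomorphic group on $T$.

(2) One direction is \cite[Proposition 6.4]{GQ}. For the other, it suffices to show that $t\,\kappa\,t\phi$ for all $t\in T$ and all $\phi$ as above. Applying $\psi$ to the products $(a,1)(s,t)$ and $(s,t)(s',1)$ gives
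\[
(as)\lambda_t=a(s\lambda_t)\qquad\text{and}\qquad\big(s(t\cdot s')\big)\lambda_t=(s\lambda_t)(t\phi\cdot s').
\]
By the first identity, $\lambda_t\in\Lambda(S)$. If $T$ is a group, the second shows that $\lambda_t$ is normal, with $\delta$ the action of $(t\phi)t^{-1}$. So under either hypothesis $\lambda_t$ is central, and the second identity becomes $(s\lambda_t)(t\cdot s')=(s\lambda_t)(t\phi\cdot s')$. As $\lambda_t$ is onto, $t\,\kappa\,t\phi$.

(3) Let $\lambda$ be normal, by virtue of $\delta$, but not central. Choose $n\geq2$ such that $\lambda^n$ and $\delta^n$ are the identity. By induction on $i$,
\[
(ab)\lambda^i=a(b\lambda^i)=(a\lambda^i)(b\delta^i).
\]
Take $T$ and $\chi$ from Lemma~\ref{wild}, and let $t\cdot s=s\delta^{t\chi}$. If $t\chi=i$ and $t'\chi=j$, then in $S\rtimes T$ we have
\[
(s\lambda^i,t)(s'\lambda^j,t')=\big((s\lambda^i)(s'\lambda^j\delta^i),tt'\big)=\big((s(s'\lambda^j))\lambda^i,tt'\big)=\big((ss')\lambda^{i+j},tt'\big).
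\]
So $(s,t)\mapsto(s\lambda^{t\chi},t)$ is an isomorphism from the direct product $S\times T$ onto $S\rtimes T$. Since $S$ is finite and $T$ is \cat, the direct product is \cat.

The $\kappa$-class of the identity of $T$ is $I\chi^{-1}$, where
\[
I=\{i\in\Z_n:a(b\delta^i)=ab\text{ for all }a,b\in S\}.
\]
Here $0\in I$, and $1\notin I$ because $\lambda$ is not central. Lemma~\ref{wild} completes the proof.
\end{proof}

Parts (2) and (3) determine exactly the finite semigroups $S$ for which the converse holds for all groups $T$. For arbitrary monoids $T$ we obtain the following, which contains both cases treated in \cite{GQ}.

\begin{corollary}\label{monoid}
Consider the following property of a finite semigroup $S$: for every monoid $T$ acting on $S$, the semigroup $S\rtimes T$ is \cat\ if and only if $T$ is \cat\ over $T/\kappa$. Every finite commutative semigroup has this property. A finite monoid has it if and only if its units commute with all of its elements.
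\end{corollary}

\begin{proof}
If $S$ is commutative and $\lambda\in\Lambda(S)$, then $(ab)\lambda=(ba)\lambda=b(a\lambda)=(a\lambda)b$. If $S$ is a finite monoid, then the members of $\Lambda(S)$ are the maps $a\mapsto aw$ with $w$ a unit. Each is normal, with $b\delta=w^{-1}bw$, and it is central exactly when $w$ commutes with every element of $S$. Now apply Theorem~\ref{semidirect}.
\end{proof}

\begin{problem}
Which finite non-commutative semigroups without identity have the property in Corollary~\ref{monoid}?
\end{problem}

Finally, we return to $E$-unitary inverse semigroups. For a McAlister triple $(G,\mathcal{X},\mathcal{Y})$ \cite[\S5.9]{Howie}, the semigroup $\mathcal{P}(G,\mathcal{X},\mathcal{Y})$ consists of the pairs $(A,g)\in\mathcal{Y}\times G$ with $g^{-1}A\in\mathcal{Y}$, multiplied by the rule $(A,g)(B,h)=(A\wedge gB,gh)$. Its maximal group image is $G$, and the images of its maximal subgroups are the stabilisers of the points of $\mathcal{Y}$. For finite $\mathcal{X}$, the criterion of \cite[Proposition 6.12]{GQ} involves $G$ together with the cosets of the kernel of the action. We show that the cosets can be forgotten for abelian-by-finite groups, but not in general.

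\begin{proposition}
Let $\mathcal{P}=\mathcal{P}(G,\mathcal{X},\mathcal{Y})$ with $\mathcal{X}$ finite. If $G$ is abelian-by-finite, then $\mathcal{P}$ is \cat\ if and only if $G$ is. This fails for metabelian $G$, even when $|\mathcal{X}|=3$.
\end{proposition}

\begin{proof}
If $\mathcal{P}$ is \cat, then so is $G$, by Corollary~\ref{eunitary}. Suppose that $G$ is \cat\ and abelian-by-finite. Let $L$ be the kernel of its action on $\mathcal{X}$, a normal subgroup of finite index. By Corollary~\ref{eunitary}, it is enough to show that $G$ is \cat\ over $G/L$.

By Theorem~\ref{main} we may take $G=F[\rho]$. The retract $F$ is a finite group, and $\rho$ is the partition into cosets of an abelian normal subgroup $N$. The kernel $J$ of evaluation at a point of $K$ is a complement to the constants in $\cC(N)$, and $G=J\rtimes F$. By Lemma~\ref{sum}, $J\cong N^{(\omega)}$ as an $F$-module. Let $\iota_1,\iota_2,\dots:N\to J$ be the embeddings of the summands.

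There are only finitely many maps $N\to G/L$. So there is an $m$ such that each $\iota_i$ with $i>m$ agrees modulo $L$ with some $\iota_{j(i)}$, where $j(i)\leq m$. Let $J_0$ be the sum of the first $m$ summands, and let $J_1$ be the sum of the images of the maps $\iota_i-\iota_{j(i)}$ for $i>m$. Then $J=J_0\oplus J_1$, $J_1\leq L$, and $J_1\cong N^{(\omega)}\cong\cC(N)$ as $F$-modules. Thus $G=J_1\rtimes F_1$, where $F_1=J_0F$ is finite.

The homeomorphisms of $K$ act oligomorphically on $J_1$ and commute with the action of $F_1$. Extending them by the identity on $F_1$, we obtain an oligomorphic group of automorphisms of $G$ which preserves every coset of $L$.

For the last assertion, let $G$ and $\chi$ be given by Lemma~\ref{wild} with $n=2$. Let $\mathcal{X}=\mathcal{Y}=\{0,e,f\}$ with $e\wedge f=0$, and let $g\in G$ interchange $e$ and $f$ exactly when $g\chi=1$. The stabiliser of $e$ is $\ker\chi$, and $G$ is \cat\ but not \cat\ over $\{\ker\chi\}$. By Corollary~\ref{eunitary}, $\mathcal{P}$ is not \cat.
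\end{proof}

\end{document}
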